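\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\JD}{J_{\mathfrak D}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{even}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Further modular phenomena for regularized double zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose studied the families of regularized motivic double zeta values $J(a;b,c)$ in which one index is $0$ or $1$ and the other two have prescribed parities, and left seven of them open. We prove the predicted number of relations for six of these families in every weight, and for the seventh in all sufficiently large weights. In particular, we prove his two conjectures on the linear independence of the $J(1;\od,\od)$'s and of the $J(\od;\od,1)$'s. We also allow the fixed index to be any even integer $r\ge2$, and determine all relations of even weight $k$ for five of the six resulting families. These relations come from modular forms of weight $k-3r$.
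\end{abstract}

\maketitle

\section{Introduction}

The double zeta values $\zeta(k_1,k_2)=\sum_{0<m_1<m_2}m_1^{-k_1}m_2^{-k_2}$ are iterated integrals on $\mathbb P^1\setminus\{0,1,\infty\}$, and they lift to the algebra $\mathcal H$ of motivic multiple zeta values \cite{Brown}. Allowing divergent integrals leads to the regularized motivic double zeta values
\[
J(a;b,c)=I^{\mathfrak m}(0';0^a10^b10^c;1')\in\mathcal H[T]\qquad(a,b,c\ge0),
\]
where the tangential base points satisfy $I^{\mathfrak m}(0';0;1')=0$ and $I^{\mathfrak m}(0';1;1')=-T$. For $c>0$ we have $J(0;b,c)=\zeta^{\mathfrak m}(b+1,c+1)$. Throughout, $w=a+b+c\ge2$ and $k=w+2$ is the weight. We write $\JD(a;b,c)$ for the class modulo $\Q\zeta^{\mathfrak m}(k)$, and $H_w$ for the span of these classes.

Let $V_m\subset\Q[X,Y]$ be the space of homogeneous polynomials of degree $m$, with $V_m=0$ for $m<0$. The words \emph{even} and \emph{odd} refer to the variable $X$ unless stated otherwise, and $V_m^+$, $V_m^-$ are the even and odd parts. We put
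\[
Z=-X-Y,\qquad N=X^2+XY+Y^2,\qquad D=XYZ,
\]
\[
\bar f=f(Y,X),\qquad f_X=f(Y,Z),\qquad f_Y=f(Z,X),\qquad \Tr f=f+f_X+f_Y.
\]
Let $M_k$ and $S_k$ be the spaces of modular and cusp forms for $\mathrm{SL}_2(\Z)$. For even $m$, put
\[
W_m^+=\{p\in V_m^+\mid \bar p=-p,\ \Tr p=0\},\qquad
W_m^{\pm,\chi}=\{p\in V_m^\pm\mid \bar p=\pm p,\ \Tr p=0\}.
\]
The first space consists of the rational even period polynomials of $M_{m+2}$. The second consists of the rational even or odd period polynomials of $\sqrt\Delta\,M_{m-4}$, a complement of $M_{m+2}$ in the space of modular forms for the index two subgroup of $\mathrm{SL}_2(\Z)$. Their dimensions are $\dim M_{m+2}$ and $\dim M_{m-4}$, respectively \cite[Appendix A]{Hirose}.

\subsection{Known phenomena}

A \emph{family} is obtained by fixing one index to be $r$ and prescribing the parities of the other two. We denote its span by a symbol such as $H_w(r;\od,\ev)$. Let $\Phi$ be the map from $V_{w-r}^\pm$ onto this span which sends $X^aY^b$ to $a!\,b!$ times the member with free indices $a,b$, in this order. Thus $\ker\Phi$ is the space of relations.

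There are $24$ families with $r\in\{0,1\}$. The four families $J(0;*,*)$ are covered by the work of Gangl--Kaneko--Zagier \cite{GKZ}, Zagier \cite{Zagier}, Ma \cite{Ma}, Li--Liu \cite{LL} and Tasaka (see \cite[Section 7]{Hirose}). The main theorems of Hirose \cite{Hirose} treat thirteen more. We refer to \cite{Tasaka} for a survey. For the remaining seven, Hirose \cite[Section 9]{Hirose} conjectured that $\JD(1;\od,\od)$ and $\JD(\od;\od,1)$ have no relations, and predicted the number of relations in the other five from numerical data. To our knowledge these seven cases have remained open.

There is also a dual point of view. Let $\sigma_n$ be the functional dual to $J(0;n-1)=I^{\mathfrak m}(0';10^{n-1};1')$ as in \cite[Section 1.4]{Hirose}, and define $\lambda:V_w^+\to H_w^\vee$ by $\lambda(X^iY^j)=\sigma_{i+1}\sigma_{j+1}$. An explicit formula is recalled in Lemma \ref{lem:basic}. The map $\lambda$ is surjective. Its kernel is $0$ for odd $w$, and is $W_w^+$ for even $w$ by the Ihara--Takao relation (see \cite{Schneps} and \cite[Section 1.4]{Hirose}).

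\subsection{The first main theorem: GKZ-type phenomena for the seven remaining families}

For even $w$, put
\[
\widetilde W_{w-2}=\begin{cases}W_{w-2}^{+,\chi}&(6\nmid w),\\ \{G\in W_{w-2}^{+,\chi}\mid G(e^{2\pi i/3},1)=0\}&(6\mid w).\end{cases}
\]
We will see that each $G\in\widetilde W_{w-2}$ has a unique expression
\begin{equation}\label{eq:G}
G=(X^2+4XY+Y^2)I_1-XYZ^2NI_2\qquad(I_1,I_2\in\Q[N,D^2]).
\end{equation}
We let $u(G)$ be the odd part of $XY(X-Y)(I_1+XYZ^2I_2)$.

\begin{thm}\label{thm:first}
The following statements hold.
\begin{description}
\item[Case 1] For odd $w$, the $\JD(1;\od,\od)$'s are linearly independent, and so are the $\JD(\od;\od,1)$'s.
\item[Case 2] For even $w$, the sequence
\[
0\to\widetilde W_{w-2}\xrightarrow{u}V_{w-1}^-\xrightarrow{\Phi}H_w(1;\od,\ev)\to0
\]
is exact, as is the same sequence for $H_w(\od;1,\ev)$. Moreover $\dim\widetilde W_{w-2}=\dim S_k$.
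\item[Case 3] For even $w$, the relations among the $\JD(\od;\ev,1)$'s form a space of dimension $\dim M_k$, and so do those among the $\JD(\ev;\od,1)$'s.
\item[Case 4] For all sufficiently large odd $w$, the relations among the $\JD(\ev;\ev,1)$'s form a space of dimension one.
\end{description}
\end{thm}

Case 1 proves both conjectures of Hirose. The other cases prove his five predictions, except for finitely many weights in Case 4.

\subsection{The second main theorem: Ihara--Takao-type phenomena}

Let $H_w^0\subset H_w$ be the hyperplane annihilated by $\lambda(Y^w)$. It contains every $\JD(a;b,c)$ with $c>0$.

\begin{thm}\label{thm:second}
Let $H$ be the span of one of the families in Theorem \ref{thm:first}, with the same assumption on $w$. Then $0\to\mathcal K\to V_w^+\xrightarrow{\lambda}H^\vee\to0$ is exact, where
\[
\mathcal K=\Q Y^w\ \ \text{(Cases 1 and 4)},\qquad \mathcal K=W_w^+\ \ \text{(Case 2)},\qquad \mathcal K=W_w^+\oplus\Q Y^w\ \ \text{(Case 3)}.
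\]
In other words, $H=H_w$ in Case 2 and $H=H_w^0$ in the other cases.
\end{thm}

We have $\dim H_w=(w+1)/2$ for odd $w$ and $\dim H_w=w/2-\dim S_k$ for even $w$. Hence Theorem \ref{thm:second} is equivalent to the dimension statements of Theorem \ref{thm:first}.

\subsection{The third main theorem: an arbitrary even index}

For even $r\ge2$ and a sign $\varepsilon$, put $E_\pm=(X+Y)^r\pm(X-Y)^r$ and
\[
\rho_\pm=\rho(X+Y,Y)\pm\rho(X-Y,Y),\qquad
u_r(\rho)=(XY)^r\Bigl(2\rho-\varepsilon\rho_+-\varepsilon\frac{E_{-\varepsilon}}{E_\varepsilon}\rho_-\Bigr).
\]

\begin{thm}\label{thm:third}
Let $w\ge r\ge2$ be even integers and $m=w-3r$. The following sequences are exact, with $\varepsilon=-1$ in \eqref{eq:roo} and $\varepsilon=1$ in \eqref{eq:ree}:
\begin{gather}
0\to W_m^{-,\chi}\xrightarrow{\rho\mapsto(XY)^r\rho}V_{w-r}^-\xrightarrow{\Phi}H_w(\od;\od,r)\to0,\label{eq:oor}\\
0\to\{\rho\in W_m^{-,\chi}: E_-\mid XY\rho_-\}\xrightarrow{u_r}V_{w-r}^-\xrightarrow{\Phi}H_w(r;\od,\od)\to0,\label{eq:roo}\\
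0\to\{\rho\in W_m^{+}: E_+\mid \rho_-\}\xrightarrow{u_r}V_{w-r}^+\xrightarrow{\Phi}H_w(r;\ev,\ev)\to0.\label{eq:ree}
\end{gather}
The last two are also exact for $H_w(\od;r,\od)$ and $H_w(\ev;r,\ev)$, respectively. The space of relations in \eqref{eq:roo} has dimension $\dim M_{k-6r}$, so this family is always linearly independent or spans $H_w^0$.
\end{thm}

\subsection{Contents of the paper}

Section \ref{sec:prelim} recalls Hirose's translation of the problem into functional equations. Sections \ref{sec:1oo}--\ref{sec:oe1} prove Theorems \ref{thm:first} and \ref{thm:second}. Several independence results in \cite{Zagier,Hirose} rest on reduction modulo $2$ or $3$. Our main tool is instead positivity: a polynomial with a symmetry among $X,Y,Z$ has its mass unevenly distributed on the Riemann sphere. Section \ref{sec:r} proves Theorem \ref{thm:third}, and there we do use reduction modulo $2$. Section \ref{sec:rem} lists what remains open. Appendix \ref{app} estimates a quadratic form needed in Section \ref{sec:oo1}.

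\section{Some preliminaries}\label{sec:prelim}

Put $f^*=f(-X,Y)$, $f^s=(f+\bar f)/2$ and $f^a=(f-\bar f)/2$. The words \emph{symmetric} and \emph{antisymmetric} refer to $f\mapsto\bar f$. The words \emph{invariant} and \emph{alternating} refer to all permutations of $X,Y,Z$. The ring of invariants is $\Q[N,D]$.

\subsection{Functional equations for relations}

The following lemma is derived in \cite[Section 2.2]{Hirose} from the coaction formula of Goncharov and Brown.

\begin{lem}[Hirose]\label{lem:basic}
\begin{enumerate}
\item The value of $\lambda(q)$ on $\JD(a;b,c)$ is the coefficient of $x_0^ax_1^bx_2^c$ in
\[
F_q=q(x_1-x_0,x_2-x_0)+q(x_2-x_1,x_1-x_0)-q(x_2-x_1,x_2-x_0).
\]
\item Let $\phi=\sum\phi_{abc}x_0^ax_1^bx_2^c$ be homogeneous of degree $w$. Then $\sum\phi_{abc}\,a!\,b!\,c!\,\JD(a;b,c)=0$ if and only if
\[
B=\phi(Z,X,Y)+(-1)^w\bigl(\phi(Y,Z,X)-\phi(Y,X,Z)\bigr)
\]
is odd.
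\item For even $w$, there is an automorphism of $H_w$ sending $\JD(a;b,c)$ to $\JD(b;a,c)$.
\end{enumerate}
\end{lem}

In (2) we have replaced $X$ by $-X$ in the middle term of Hirose's expression, which does not change its even part. Note that $F_{Y^w}=(x_1-x_0)^w$, so $\JD(a;b,c)\in H_w^0$ for $c>0$.

\begin{lem}\label{lem:first}
Let $w$ be even.
\begin{enumerate}
\item The polynomial $\phi=x_0^rp(x_1,x_2)$ gives a relation if and only if $\theta=Z^rp^a$ satisfies $\Tr\theta=0$ and $Z^rp^s+\theta_Y-\theta_X$ is odd.
\item The polynomial $\phi=x_2^rp(x_0,x_1)$ gives a relation if and only if $g=p/(XY)^r$ satisfies $\Tr g^a=0$ and $D^r(\Tr g^s-2g^s)$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
As $w$ is even, $B$ is odd if and only if $B^a$ and $B^s$ are odd. We have $B^a=\Tr\theta$ in (1) and $B^a=D^r\Tr g^a$ in (2), while $B^s$ is the other expression in each statement. In both cases $B^a$ is alternating. If it is also odd, then $B^a(X+Y,Y)=-B^a(Z,Y)=B^a(X,Y)$. So $B^a\in\Q Y^w$, and $B^a=0$.
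\end{proof}

\subsection{The Fischer inner product}

We use the inner product for which monomials are orthogonal and $\|X^aY^b\|^2=a!\,b!$. It is invariant under orthogonal substitutions. For real $f,g$ of degree $d$, the beta integral gives
\begin{equation}\label{eq:int}
\langle f,g\rangle=\frac{(d+1)!}{\pi}\int_{\mathbb C}f(z,1)\overline{g(z,1)}\,\frac{dx\,dy}{(1+|z|^2)^{d+2}}\qquad(z=x+iy),
\end{equation}
where the bar denotes complex conjugation. Put $Sf=f(-Y,X)$. Then $\langle f,Sg\rangle$ is the classical $\mathrm{SL}_2$-invariant pairing. If $\Psi$ is invariant or alternating of even degree, then $S\Psi=\pm\Psi^*$, and therefore
\begin{equation}\label{eq:tr}
\langle\Tr f,\Psi^*\rangle=3\langle f,\Psi^*\rangle.
\end{equation}

\section{The case $J(1;\od,\od)$}\label{sec:1oo}

\begin{lem}\label{lem:refl}
An alternating polynomial $\Xi$ of even degree is divisible by $XY$, and $\langle Z^2\Xi/(XY),\Xi\rangle\ge\|\Xi\|^2$.
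\end{lem}

\begin{proof}
The divisibility follows from $\Xi(1,0)=-\Xi(-1,0)$. The reflection in the line $\operatorname{Re}z=-1/2$ preserves $|\Xi(z,1)|$ and changes the sign of $\operatorname{Re}z+1/2$. It increases $|z|$ when $\operatorname{Re}z>-1/2$. Hence \eqref{eq:int} gives $\langle(X/Y+1/2)\Xi,\Xi\rangle\ge0$. The same holds for $Y/X$ by symmetry, and $Z^2/(XY)=2+X/Y+Y/X$.
\end{proof}

\begin{thm}
The $\JD(1;\od,\od)$'s are linearly independent.
\end{thm}

\begin{proof}
Suppose that $\phi=x_0x_1x_2\,g(x_1,x_2)$ gives a relation, where $w$ is odd and $g\in V_{w-3}^+$. Put $\rho=g^a$, $b=g-2\rho_Y$ and $\Theta=\Tr(Z\rho)$. Then $B=Db$, so $Zb$ is even and $Z\bar b$ is odd. Thus
\[
Z(X\bar b-Yb)=(Y^2-X^2)g^s-Z^2\rho+2Z\Theta
\]
is even. Taking its odd part, we find
\begin{equation}\label{eq:rho}
2XY\rho=Z\Theta-(X-Y)\Theta^*.
\end{equation}

The polynomial $\Theta$ is alternating of odd degree $d=w-2$. Write $\Theta(1,Y)=\theta_0+\theta_1Y+\cdots$. The identity $\Theta(Z,Y)=-\Theta(X,Y)$ gives $2\theta_1=d\theta_0$, and the definition of $\Theta$ gives $\theta_0=-2\rho(1,0)$. By \eqref{eq:rho},
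\[
\rho(1,0)=-\theta_0-\theta_1=(d+2)\rho(1,0).
\]
Hence $\theta_0=0$, and $\Theta=D\Xi$ with $\Xi$ alternating of even degree.

Multiply \eqref{eq:rho} by $Z^2$ and apply $\Tr$. Since $\Tr Z^3=3D$, we get $D\Theta=\Tr(Z^2(X-Y)\Theta^*)$, that is,
\[
\Xi=\Tr\bigl((Z^2\Xi/(XY))^*\bigr).
\]
Now \eqref{eq:tr} and Lemma \ref{lem:refl} give
\[
\|\Xi\|^2\ge\langle\Xi,\Xi^*\rangle=3\langle Z^2\Xi/(XY),\Xi\rangle\ge3\|\Xi\|^2.
\]
So $\Xi=0$, and $\rho=0$ by \eqref{eq:rho}. Then both $g$ and $Zg$ are even, whence $g=0$.
\end{proof}

\section{The cases $J(\od;\od,1)$, $J(\ev;\ev,1)$}\label{sec:oo1}

Write $w=2n+3$ and $Rf=f(X,Z)$. For a sign $\varepsilon$, let $\Pi$ be the orthogonal projection of $V_{2n}\otimes\mathbb R$ onto $\{f\mid Rf=\varepsilon f\}$. For $h\in V_{2n-1}\otimes\mathbb R$, put
\[
Q(h)=\langle A+SA+2\Pi(Yh-SA),\,A\rangle,\qquad A=Xh.
\]
The next proposition is proved in Appendix \ref{app}.

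\begin{prop}\label{prop:Q}
\begin{enumerate}
\item If $Rf=-\varepsilon f$, then $\Pi Sf=0$.
\item If $\varepsilon=1$ and $n\ge5$, then $Q$ is positive definite.
\item Let $\varepsilon=-1$. There is $c>0$ such that, for all large $n$, we have $Q(h)\ge c\|A\|^2$ whenever $A$ is even. Furthermore, $\|\Pi X^{2n}-X^{2n}\|=o(\|X^{2n}\|)$ as $n\to\infty$.
\end{enumerate}
\end{prop}

Suppose that $\phi=x_2\,p(x_0,x_1)$ gives a relation. Take $\varepsilon=1$ if $p$ is odd and $\varepsilon=-1$ if $p$ is even, so that $g=p/(XY)$ satisfies $g^*=\varepsilon g$. We have
\begin{equation}\label{eq:B}
B=Yp(Z,X)-Xp(Y,Z)+Zp(Y,X)=D(g_Y-g_X+\bar g).
\end{equation}
The rational function $\ell=B/(D(X-Y))$ is even in $X$ and odd in $Y$. Put
\[
f_+=g+(X-Y)\ell^s=g^s+(g^s)_Y-(g^s)_X,\qquad
f_-=\bar g-(X-Y)\ell^a=-g^a-(g^a)_Y+(g^a)_X.
\]
The right-hand sides show that $Rf_\pm=\pm f_\pm$. Let $A_1=X\ell$ if $\varepsilon=1$, and $A_1=X\bar\ell$ if $\varepsilon=-1$. Using $Sg=\varepsilon\bar g$, $S\ell=\bar\ell$ and $S\bar\ell=-\ell$, we obtain
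\begin{equation}\label{eq:f}
f_\varepsilon-\varepsilon Sf_{-\varepsilon}=SA_1-\frac YXA_1,\qquad
f_\varepsilon-\varepsilon f_\varepsilon^*=A_1+SA_1.
\end{equation}

\begin{thm}
The $\JD(\od;\od,1)$'s are linearly independent.
\end{thm}

\begin{proof}
By \eqref{eq:B}, the map sending $p$ to the even part of $-B$ has the matrix
\[
\Bigl(\tbinom{2i+1}{2j}-\tbinom{2n+1-2i}{2j-2i}+\delta_{ij}\Bigr)_{0\le i,j\le n}.
\]
For $n=0,\dots,4$ its determinant is $1$, $6$, $90$, $1050$, $21000$. So let $n\ge5$.

Here $g$ and $f_\pm$ are polynomials. As $B$ is odd and divisible by $D$, it is also divisible by $X-Y$, so $\ell$ is a polynomial. The first equation of \eqref{eq:f} and Proposition \ref{prop:Q}(1) give $f_+=\Pi(SA_1-Y\ell)$. Pairing the second equation with the odd polynomial $A_1$ gives $Q(\ell)=0$. Hence $\ell=0$, and then $g=f_+=0$.
\end{proof}

\begin{thm}
Case 4 of Theorem \ref{thm:first} holds.
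\end{thm}

\begin{proof}
The family has $n+2$ members and $\dim H_w^0=n+1$, so there is a relation. It suffices to show that, for large $n$, a relation with $p(1,0)=p(0,1)$ is zero. Denote this common value by $\gamma$.

Then $g^a$ and $f_-$ are polynomials. By \eqref{eq:B}, the polynomial $C=B/X$, which is even in both variables, takes the value $-2\gamma$ at $(1,0)$ and at $(1,-1)$. Since $A_1=\bar C/(X^2-Y^2)$, the function
\[
A=A_1+\frac{2\gamma Y^{2n+2}}{X^2-Y^2}
\]
is an even polynomial of the form $Xh$. With $U=\sum_{i=0}^nX^{2i}Y^{2n-2i}$, the equations \eqref{eq:f} become
\begin{equation}\label{eq:f2}
f_-+S\Bigl(f_++\frac{2\gamma X^{2n+2}}{YZ}\Bigr)=SA-Yh+2\gamma U,\qquad f_-+f_-^*=A+SA+2\gamma U.
\end{equation}
The expression in parentheses is fixed by $R$, and it is a polynomial by the first equation. Therefore $f_-=\Pi(SA-Yh+2\gamma U)$.

Every polynomial in the image of $\Pi$ vanishes at $(0,1)$. This shows that $\Pi Y^{2n}=0$, and by the second equation of \eqref{eq:f2} it also gives $2\gamma=-A(1,0)$. Pairing that equation with $A$, we get
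\[
Q(h)=-A(1,0)\,\langle(2\Pi-1)U,A\rangle.
\]
Rescale the inner product so that $\|X^{2n}\|=1$. Then $\|U-X^{2n}-Y^{2n}\|^2=\sum_{0<i<n}\binom{2n}{2i}^{-1}\to0$. By Proposition \ref{prop:Q}(3), $(2\Pi-1)U=X^{2n}-Y^{2n}+o(1)$. As $\langle X^{2n},A\rangle=A(1,0)$ and $\langle Y^{2n},A\rangle=0$, it follows that
\[
c\|A\|^2\le Q(h)=-A(1,0)^2+o(1)\|A\|^2.
\]
For large $n$ this forces $A=0$. Then $\gamma$, $\ell$ and $f_-$ vanish, so $g=0$.
\end{proof}

\section{The cases $J(1;\od,\ev)$, $J(\od;1,\ev)$}\label{sec:1oe}

The polynomials of trace zero form the isotypic component of the two-dimensional representation of $\mathfrak S_3$. By the standard description of the coinvariant algebra, its symmetric and antisymmetric parts are free over $\Q[N,D]$, with the respective bases
\begin{equation}\label{eq:bases}
\{Z,\ X^2+4XY+Y^2\},\qquad\{X-Y,\ Z(X-Y)\}.
\end{equation}
Thus a symmetric $G$ of trace zero and even degree $w-2$ can be written uniquely as $(X^2+4XY+Y^2)I_1-ZDI$ with $I_1,I\in\Q[N,D^2]$. If $6\nmid w$, then $N\mid I$ for degree reasons. If $6\mid w$, then $N\mid I_1$, so $N\mid I$ is equivalent to $G(e^{2\pi i/3},1)=0$. Hence $\widetilde W_{w-2}$ is exactly the space of even polynomials of degree $w-2$ of the form \eqref{eq:G}.

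\begin{lem}\label{lem:dim}
We have $\dim\widetilde W_{w-2}=\dim S_k$.
\end{lem}

\begin{proof}
The difference $\dim M_{w-6}-\dim S_k$ is $1$ if $6\mid w$ and $0$ otherwise. So for $w=6j+6$ we must find $G\in W_{w-2}^{+,\chi}$ with $G(e^{2\pi i/3},1)\ne0$. Start with
\[
G_0=(X^4-4X^2Y^2+Y^4)\Bigl(\frac{X^9Y-XY^9}{X^3Y-XY^3}\Bigr)^j.
\]
The first factor has trace zero, and the second is a power of a Dickson invariant modulo $3$. Thus $\Tr G_0=3\Psi$ with $\Psi$ invariant and integral. Since $3\nmid\deg\Psi$, we have $\Psi=N\Psi_1=\Tr f$, where $f=Z^2\Psi_1/2$.

The substitution $X\mapsto X+Y$ is unipotent, so we can write $f=f_1+f_1(X+Y,Y)=f_1+f_1^*(Z,Y)$ with $f_1\in\Z_{(3)}[X,Y]$. Summing over all permutations of $X,Y,Z$ gives $\Psi=\Tr G_1$, where $G_1=(f_1+f_1^*)^s$ is even and symmetric. Then $G=G_0-3G_1$ lies in $W_{w-2}^{+,\chi}$. Modulo $1-e^{2\pi i/3}$ we have $G(e^{2\pi i/3},1)\equiv G_0(1,1)=-2\cdot4^j\not\equiv0$.
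\end{proof}

\begin{thm}
Case 2 of Theorem \ref{thm:first} holds.
\end{thm}

\begin{proof}
By Lemma \ref{lem:basic}(3) it is enough to treat $J(1;\od,\ev)$. We apply Lemma \ref{lem:first}(1) with $r=1$. The map $p\mapsto p^a$ identifies $V_{w-1}^-$ with the antisymmetric polynomials of degree $w-1$. Under it, $p$ is twice the odd part of $p^a$, and $p^s=-(p^a)^*$.

By \eqref{eq:bases}, the condition $\Tr\theta=0$ means that $\theta=(X-Y)(DI_1+ZI)$ with $I_1,I\in\Q[N,D^2]$. The polynomial $Z p^s+\theta_Y-\theta_X$ then has the same even part as
\[
\theta_Y-\theta_X-(X-Y)p^a=2XY(X^2+4XY+Y^2)I_1-2NI.
\]
If this is odd, then $X\mid I$, so $I=D^2I_2$. In that case it equals $2XYG$ with $G$ as in \eqref{eq:G}, and $p^a=XY(X-Y)(I_1+XYZ^2I_2)$. Thus $G\mapsto p=2u(G)$ is a bijection from $\widetilde W_{w-2}$ onto the space of relations. Lemma \ref{lem:dim} gives its dimension.
\end{proof}

\begin{example}
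For $w=10$, take the even period polynomial
\[
G=3X^8-16X^6Y^2+20X^4Y^4-16X^2Y^6+3Y^8
\]
of $E_4\sqrt\Delta$, up to a constant. Then $I_1=3N^3+11D^2$ and $I_2=21N$, and we obtain
\[
84J(1;1,8)+186J(1;3,6)-70J(1;5,4)-189J(1;7,2)\in\Q\zeta^{\mathfrak m}(12).
\]
\end{example}

\section{The cases $J(\od;\ev,1)$, $J(\ev;\od,1)$}\label{sec:oe1}

Let $w$ be even, and put $\mu=(X+Y)/\sqrt2$ and $\nu=(X-Y)/\sqrt2$. For $f\in V_w$, let $f[K]$ be the coordinate of $f$ at the unit vector $\mu^i\nu^j/\sqrt{i!\,j!}$ with $i-j=K$. Then $f^*[K]=f[-K]$. Symmetric polynomials are supported on $K\equiv w\pmod4$, and antisymmetric ones on $K\equiv w-2\pmod 4$.

\begin{lem}\label{lem:moment}
If $f$ is invariant or alternating, then $\sum_KK\,3^{-K/2}f[K]^2=0$.
\end{lem}

\begin{proof}
In the coordinates $(\sqrt3\mu,\nu)$, the cyclic permutation of $X,Y,Z$ is a rotation of order three, and it fixes $f$. The three conjugates of $\mu\partial_\mu-\nu\partial_\nu$ under this rotation have sum zero. So $(\mu\partial_\mu-\nu\partial_\nu)f$ is orthogonal to $f$ for the Fischer product attached to these coordinates. This is the stated identity.
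\end{proof}

\begin{thm}
Case 3 of Theorems \ref{thm:first} and \ref{thm:second} holds.
\end{thm}

\begin{proof}
Suppose that $\lambda(q)$ annihilates one of the two families. We must show that $F_q$ is a multiple of $F_{Y^w}$. In the variables $X=x_0-x_2$ and $Y=x_2-x_1$, we have
\[
F:=F_q=\Lambda+\Psi-2q^s,\qquad\Lambda=\Tr q^a,\quad\Psi=\Tr q^s.
\]
Since $F_{Y^w}=Z^w$, we may assume $F[w]=0$, and we shall prove $F=0$. Put $G=\Psi^*-2q^s$, so that $G[-w]=0$. All indices $K$ below are congruent to $w$ modulo $4$.

The hypothesis says that $\partial_\nu F$ is preserved up to sign when $\mu$ and $\nu$ are exchanged. Comparing coefficients gives
\begin{equation}\label{eq:shift}
\Lambda[K-2]^2=\frac{w+K}{w-K+2}\,G[K]^2\qquad(-w<K\le w).
\end{equation}
Lemma \ref{lem:moment} for $\Lambda$ therefore reads
\begin{equation}\label{eq:c}
\sum_Kc(K)G[K]^2=0,\qquad c(K)=(K-2)\frac{w+K}{w-K+2}\,3^{-K/2}.
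\end{equation}
We have $c(2)=0$ and
\[
c(K)\le K(K-2)3^{-K/2}\le\tfrac89\quad(4\le K\le w),\qquad
-c(-K)\ge\tfrac{2(K+2)}{K+3}3^{K/2}\quad(0\le K\le w-4).
\]

By \eqref{eq:tr}, $\langle\Psi,\Psi^*\rangle=3\langle q^s,\Psi\rangle$, and so $\langle\Psi,\Psi^*\rangle-3\langle G,\Psi\rangle=0$. From this equation subtract twice \eqref{eq:c} and half the identity of Lemma \ref{lem:moment} for $\Psi$. Group together the terms with indices $\pm K$, where $K\ge0$, and write $a=\Psi[K]$, $b=\Psi[-K]$, $g=G[-K]$. Since $G+\Psi$ is even, $G[K]=g+b-a$. Recalling that $g=0$ for $K=w$, we see that the groups are bounded below by
\begin{align*}
&a^2-3ag+\tfrac83g^2&&(K=0),\\
&\tfrac83a^2-ab+3b^2-3g(a+b)+9g^2&&(K=2),\\
&\tfrac{25}9a^2-ab+18b^2-3g(a+b)+30g^2-\tfrac{16}9(g+b-a)^2&&(K\ge4).
\end{align*}
The last form equals $\frac19(9a^2+23ab+5ag+146b^2-59bg+254g^2)$, and all three are positive definite. As the groups sum to zero, $\Psi=G=0$. Then $q^s=0$, and $\Lambda=0$ by \eqref{eq:shift}. Thus $F=0$.
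\end{proof}

\section{The cases with an arbitrary even index}\label{sec:r}

In this section $r\ge2$ and $w$ are even, and $m=w-3r$. The first lemma is an elementary case of the study of poles of rational period functions (compare Knopp \cite{Knopp}).

\begin{lem}\label{lem:pole}
Let $\rho$ be an antisymmetric homogeneous Laurent polynomial of even degree $m$ with $\rho^*=\varepsilon\rho$ and $\Tr\rho=0$. Then $\rho$ is a polynomial, unless $\varepsilon=1$, $m<0$ and $\rho\in\Q(X^m-Y^m)$.
\end{lem}

\begin{proof}
The function $\rho(X,Y)-\rho(Z,Y)=-\rho(Z,X)$ is regular along $Y=0$. Suppose that $\rho$ has a pole there, with leading term $cX^iY^{-j}$. If $\varepsilon=-1$, this function has leading term $2cX^iY^{-j}$, which is impossible. If $\varepsilon=1$, then $j\ge2$, and its term of order $1-j$ is $-icX^{i-1}Y^{1-j}$. So $i=0$ and $m=-j$. By the same argument $\rho-c(Y^m-X^m)$ has no pole. It has negative degree, so it vanishes.
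\end{proof}

Let $L=\F_2(X^2,Y^2)$. Modulo $2$ we have $XY=N+Z^2$. A homogeneous rational function of even degree over $\F_2$ is therefore uniquely of the form $\alpha+N\beta$ with $\alpha,\beta\in L$. Taking the even part over $\Z$ corresponds to $\alpha+N\beta\mapsto\alpha+Z^2\beta$. We also have
\begin{equation}\label{eq:E}
\frac{E_+}2\equiv Z^r,\qquad\frac{E_-}{2r}=\sum_{i\ \od}\frac1i\binom{r-1}{i-1}X^{r-i}Y^i\equiv XYZ^{r-2}\pmod2.
\end{equation}

\begin{lem}\label{lem:two}
If $f\in XY\cdot L$ is symmetric and $\Tr f=0$, then $f=XYZ^2\gamma$ with $\gamma\in L$ invariant.
\end{lem}

\begin{proof}
Write $f=(N+Z^2)\beta$. Then $\Tr\beta=\Tr(Z^2\beta)=0$. These two linear equations say that $(\beta,\beta_X,\beta_Y)$ is proportional to $(Z^2,X^2,Y^2)$.
\end{proof}

\begin{thm}
The sequence \eqref{eq:oor} is exact.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:first}(2) and \ref{lem:pole}, it suffices to show that $\sigma=g^s$ vanishes for every relation. Suppose not, and scale $\sigma$ to have coprime integer coefficients. Let $\Sigma=\Tr\sigma$, with even and odd parts $\Sigma^+$ and $\Sigma^-$. The oddness of $Z^r(\Sigma-2\sigma)$ means that
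\begin{equation}\label{eq:Sigma}
\Sigma^++\frac{E_-}{E_+}\Sigma^-=2\frac{E_-}{E_+}\sigma.
\end{equation}
In particular $\Sigma\ne0$. Write $\Sigma$ over the even denominator $(XY(X^2-Y^2))^r$, and let $2^t$ be the largest power of $2$ dividing the numerator. Then $2^{-t}\Sigma\equiv\alpha+N\beta$, with $\alpha,\beta\in L$ invariant and not both zero. By \eqref{eq:E}, the left side of \eqref{eq:Sigma}, divided by $2^t$, reduces to $\alpha+Z^2\beta$. This is nonzero, since $Z^2$ has degree three over the field of invariants.

Comparison with the right side shows that $2^t$ exactly divides $2r$. Hence $\Tr\sigma\equiv0$, and $\sigma\equiv XYZ^2\gamma$ with $\gamma\neq0$ by Lemma \ref{lem:two}. Now \eqref{eq:Sigma} gives
\[
\alpha+Z^2\beta=X^2Y^2\gamma=(N^2+Z^4)\gamma.
\]
This is a quadratic equation for $Z^2$ over the invariants, a contradiction.
\end{proof}

\begin{thm}
The sequences \eqref{eq:roo} and \eqref{eq:ree} are exact, and the space of relations in \eqref{eq:roo} has dimension $\dim M_{k-6r}$.
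\end{thm}

\begin{proof}
Let $p\in V_{w-r}^\varepsilon$ and $\rho=p^a/(XY)^r$. The first condition of Lemma \ref{lem:first}(1) is $\Tr\rho=0$. When it holds, $\rho_Y-\rho_X=(\varepsilon\rho_+-\rho)+\varepsilon\rho_-$. The two summands are symmetric and have parities $\varepsilon$ and $-\varepsilon$. Since $2Z^r=E_++E_-$, the second condition becomes
\[
E_\varepsilon\bigl(p^s+(XY)^r(\varepsilon\rho_+-\rho)\bigr)+\varepsilon E_{-\varepsilon}(XY)^r\rho_-=0,
\]
that is, $p=u_r(\rho)$.

The exceptional $\rho=X^m-Y^m$ of Lemma \ref{lem:pole} cannot occur. Indeed, we would have $-r\le m<0$, and $u_r(\rho)$ would have a pole at $(X+Y)/(X-Y)=e^{\pi i/r}$. So $\rho$ is a polynomial. As $E_+$ and $E_-$ are coprime and squarefree, $u_r(\rho)$ is then a polynomial exactly under the stated divisibility condition. The map $u_r$ is injective because $u_r(\rho)^a=(XY)^r\rho$. This proves exactness.

Now let $\varepsilon=-1$. The family has $(w-r)/2$ members in $H_w^0$, which has dimension $w/2-\dim M_k$. So the space of relations has dimension at least $\max(0,\dim M_k-r/2)=\dim M_{k-6r}$.

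Conversely, let $\rho$ be an integral element of the left-hand space of \eqref{eq:roo}. By Lemma \ref{lem:two}, $\rho\equiv XYZ^2\gamma\pmod2$. The invariant $\gamma$ can have a pole only along $Z=0$, so it has none, and $\gamma\in\F_2[N^2,D^2]$ by Dickson's theorem. The polynomial $\rho_-/2$ is the even part of $\rho(X+Y,Y)$, so it reduces to $X^2Y^2\gamma$. By Gauss's lemma and \eqref{eq:E}, $Z^{r-2}$ divides $\gamma$, and hence so does $D^{r-2}$. The quotient lies in the part of $\F_2[N^2,D^2]$ of degree $m-4-3(r-2)=k-6r$, which has dimension $\dim M_{k-6r}$. The reductions of the integral elements form a space of the same dimension as the space of relations, so the upper bound follows.
\end{proof}

Together with Lemma \ref{lem:basic}(3), this completes the proof of Theorem \ref{thm:third}.

\begin{example}
The odd period polynomial $X^3Y-XY^3$ of $\sqrt\Delta$ gives
\[
\JD(r+3;r+1,r)=\JD(r+1;r+3,r)
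\]
for every even $r\ge2$. For $r=2$ it also satisfies the divisibility condition in \eqref{eq:roo}, and gives $7\JD(2;5,3)+5\JD(2;3,5)=0$.
\end{example}

\section{Remarks}\label{sec:rem}

Theorem \ref{thm:first} falls short of Hirose's predictions in one respect: finitely many weights are left undecided in Case 4, and we have not computed the threshold. In Case 3 we determine the span and the number of relations, but we do not parametrize the relations by period polynomials.

One might expect every family with $r\ge2$ to have the largest rank allowed by its size and its ambient space. This is false. For $\rho=X^{2r}-Y^{2r}$ we have $\rho_-=E_+E_-$, so \eqref{eq:ree} gives a relation when $w=5r$. For example, the nine values $\JD(4;\ev,\ev)$ with $w=20$ are dependent, although $\dim H_{20}=9$ and they do not all lie in $H_{20}^0$. We do not know a general formula for the dimension in \eqref{eq:ree}.

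For the sixth family $J(\ev;\ev,r)$ with $r$ even, Lemma \ref{lem:first}(2) shows that $(XY)^rW_{w-3r}^+$ consists of relations. There can be others, such as $\JD(0;0,2)=0$. We have not treated odd $r\ge3$, nor odd weights for $r\ge2$.

\appendix
\section{Proof of Proposition \ref{prop:Q}}\label{app}

\subsection{A decomposition of $Q$}

Let $\varphi=(1+\sqrt5)/2$, and define $\xi,\eta$ by $X=\varphi\xi+\eta$ and $Y=\xi-\varphi\eta$. The polynomials $e_j=\xi^{n+j}\eta^{n-j}$, $|j|\le n$, are orthogonal. We rescale the inner product so that
\[
\|e_{\pm j}\|^2=\omega_j:=(n+j)!\,(n-j)!/n!^2,
\]
which increases with $j\ge0$. With $t_j=\varphi^{-2j}$ we have $Re_j=t_je_{-j}$ and $Se_j=(-1)^{n-j}e_{-j}$. So the image of $\Pi$ is spanned by the $e_j+\varepsilon t_je_{-j}$ with $j\ge0$, and assertion (1) follows.

The squared norms of the components of $X^{2n}$ are proportional to a binomial distribution with parameter $\varphi^2/(1+\varphi^2)>1/2$. Hence the components with $j\le0$ have total norm $o(\|X^{2n}\|)$. Since $RX^{2n}=X^{2n}$, deleting the component with $j=0$ and changing the signs of those with $j<0$ produces a polynomial negated by $R$. This proves the last assertion of (3).

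Write $h=\sum_{j=1}^n(x_j\xi^{n+j-1}\eta^{n-j}+\varepsilon y_j\xi^{n-j}\eta^{n+j-1})$ and $x_{n+1}=y_{n+1}=0$. Then
\[
A=a_0e_0+\sum_{j=1}^n(a_je_j+\varepsilon z_je_{-j}),\qquad a_0=x_1+\varepsilon\varphi y_1,\quad a_j=\varphi x_j+x_{j+1},\quad z_j=y_j+\varphi y_{j+1}.
\]
For variables $x,y,x',y'$, put $a=\varphi x+x'$, $z=y+\varphi y'$ and
\[
q_{\kappa,t}=\kappa(a^2+z^2)+\frac2{1+t^2}(a+tz)\Bigl(x-\varphi x'+\frac{tz}\varphi-\sqrt5\,ty\Bigr).
\]
Let $s=\varepsilon(-1)^n$. Computing in each plane spanned by $e_j$ and $e_{-j}$, we find $Q=\sum_{j=0}^n\omega_jQ_j$, where
\begin{gather*}
Q_0=(1-s)a_0^2+(1+\varepsilon)\varphi\,(y_1^2-x_1y_1-x_1^2),\\
Q_j=q_{\kappa_j,t_j}(x_j,y_j,x_{j+1},y_{j+1}),\qquad\kappa_j=1-(-1)^js\,\frac{2t_j}{1+t_j^2}\qquad(j\ge1).
\end{gather*}
Here $\kappa_1=1+2s/3$, $\kappa_2\ge5/7$, and $\kappa_j\ge8/9$ for $j\ge3$. From now on $n\ge5$, and $[\alpha,\beta,\gamma]$ denotes the binary form $\alpha x^2+\beta xy+\gamma y^2$.

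\subsection{The terms with $j\ge3$}

Let $t=t_j$ and $\tau=2/(1+t^2)$, so that $1.99<\tau<2$ and $\tau t\le1/9$. Put $\vartheta_j=1/3$ for $j<8$ and $\vartheta_j=1/10$ for $j\ge8$. The second summand of $q_{\kappa,t}$ equals
\[
\tau\varphi(x^2-xx'-x'^2)+\tau tz(2x-x')+\tau t^2z^2/\varphi-\sqrt5\,\tau t(a+tz)y.
\]
We use the three inequalities
\begin{gather*}
\sqrt5\,\tau t\,|(a+tz)y|\le\vartheta_j(a^2+z^2)+5t^2y^2/\vartheta_j,\qquad
\tau t\,|z(2x-x')|\le0.09z^2+0.035(2x-x')^2,\\
\tfrac12a^2+\tau\varphi(x^2-xx'-x'^2)-0.035(2x-x')^2\ge3.6(x^2-x'^2).
\end{gather*}
The first two follow from the Cauchy--Schwarz and arithmetic--geometric mean inequalities. In the third, the difference of the two sides is a form in $x,x'$ with coefficients within $0.02$ of $[0.8,-1.47,0.84]$, so it is positive definite. Consequently
\begin{equation}\label{eq:block}
Q_j\ge3.6(x_j^2-x_{j+1}^2)+0.41z_j^2-5t_j^2y_j^2/\vartheta_j+(\tfrac7{18}-\vartheta_j)(a_j^2+z_j^2).
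\end{equation}

The ratio $\omega_j/\omega_2$ decreases with $n$. It is at most $8/3$ for $j=3$, at most $12$ for $j=4$, and at most $\binom{2j}{j+2}$ for $j\ge5$. Since $t_j^2\binom{2j}{j+2}$ decreases for $j\ge5$, a check of $j=3,4,5,8$ shows that
\[
5t_j^2\omega_j/\vartheta_j\le\omega_2/8\qquad(3\le j\le n).
\]
Also $y_{j+1}^2=(z_j-y_j)^2/\varphi^2\le\frac12y_j^2+\varphi z_j^2$, so $\sum_{j\ge3}y_j^2\le2y_3^2+2\varphi\sum_{j\ge3}z_j^2$. Multiply \eqref{eq:block} by $\omega_j$ and sum. As $\omega_j$ increases and $\varphi/4<0.41$, we obtain
\begin{equation}\label{eq:tail}
\sum_{j\ge3}\omega_jQ_j\ge\omega_2\,(3.6x_3^2-0.25y_3^2)+\sum_{j\ge3}(\tfrac7{18}-\vartheta_j)\,\omega_j(a_j^2+z_j^2).
\end{equation}

\subsection{The terms with $j\le2$}

In each row of the following table, the form $q_{\kappa,t}+P(x',y')-P'(x,y)$ is positive definite. To verify this, substitute $y'=(z-y)/\varphi$ in $q_{\kappa,t}+P(x',y')$ and complete the square in $x'$ and then in $z$. The table lists the two pivots and the remaining form in $x,y$, with errors below $0.001$.
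\[
\footnotesize
\begin{array}{c|c|c|c|c}
(\kappa,t)&P&\text{pivots}&\text{remaining form}&P'\\\hline
(0.7,t_2)&[3.6,0,-0.25]&1.131,\ 0.612&[4.735,-1.295,-0.186]&[4.7,-1.3,-0.2]\\
(1/3,t_1)&[4.7,-1.3,-0.42]&2.209,\ 0.086&[1.700,-0.589,-0.878]&[1.6,-0.6,-0.9]\\
(5/3,t_1)&[4.7,-1.3,-0.42]&3.543,\ 1.511&[6.145,-1.921,-0.219]&[6.1,-1.92,-0.23]
\end{array}
\]
The form $[4.7,-1.3,0.09]$ is positive definite and $1\le\omega_2/\omega_1\le7/4$. Hence
\[
\omega_2[4.7,-1.3,-0.2]\ge\omega_1[4.7,-1.3,-0.42].
\]
We may therefore add $\omega_2Q_2$ to \eqref{eq:tail} and use the first row. We then add $\omega_1Q_1$ and use the second row if $s=-1$, or the third if $s=1$. What is left to consider is the form $Q_0+\omega_1P'(x_1,y_1)$, where $1\le\omega_1\le6/5$.

Let $\delta=1$ if $(\varepsilon,s)=(-1,1)$, and $\delta=0$ otherwise. To the same accuracy, $Q_0+\frac\delta4a_0^2+\omega_1P'$ is as follows.
\[
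\begin{array}{c|c|c}
(\varepsilon,s)&\omega_1=1&\omega_1=6/5\\\hline
(1,-1)&[0.364,\ 2.636,\ 7.572]&[0.684,\ 2.516,\ 7.392]\\
(1,1)&[2.864,\ -5.156,\ 3.006]&[4.084,\ -5.540,\ 2.960]\\
(-1,-1)&[3.600,\ -7.072,\ 4.336]&[3.920,\ -7.192,\ 4.156]\\
(-1,1)&[6.350,\ -2.729,\ 0.425]&[7.570,\ -3.113,\ 0.379]
\end{array}
\]
All eight forms are positive definite, and by convexity so are those for intermediate $\omega_1$. Let $A_{\rm far}$ be the sum of the components of $A$ with $|j|\ge8$. Since $\frac7{18}>\frac13$ and $\frac7{18}-\frac1{10}>\frac14$, there is an absolute constant $c_0>0$ with
\begin{equation}\label{eq:final}
Q(h)+\tfrac\delta4a_0^2\ge c_0\|A\|^2+\tfrac14\|A_{\rm far}\|^2\qquad(n\ge5).
\end{equation}
This proves (2).

Finally let $A$ be even, so that $a_0=\langle A,e_0\rangle=\langle A,e_0^*\rangle$. Fix $j$ and let $n\to\infty$. In \eqref{eq:int}, the probability measure defined by $|e_j|^2/\omega_j$ converges weakly to the uniform measure on the great circle $|\xi|=|\eta|$, which is $|z+2|=\sqrt5$. The measure defined by $|e_0^*|^2$ converges to the uniform measure on the great circle $|z-2|=\sqrt5$. The two limits are mutually singular, so the Cauchy--Schwarz inequality gives $\langle e_j,e_0^*\rangle\to0$. Therefore $|a_0|\le\|A_{\rm far}\|+o(1)\|A\|$, and \eqref{eq:final} gives $Q(h)\ge(c_0-o(1))\|A\|^2$. This proves (3). \qed

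\end{document}
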